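\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}
\begin{document}

\begin{center}
{\bf DIFFUSION PROFOND\'EMENT IN\'ELASTIQUE \`A GRAND $x$:\\
$\alpha_s$ AVEC UNE BORNE SUR TOUS LES ``HIGH TWISTS''}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}\small
Nous donnons une m\'ethode d'extraction de $\alpha_s$ qui borne l'erreur due aux twists sup\'erieurs de tout ordre, sans conna\^{\i}tre leur forme en $x$ ni leurs dimensions anormales. Une combinaison de $n+1$ mesures, espac\'ees d'un facteur $\lambda$ en $Q^2$, r\'eduit ces termes d'un facteur $T_n(2\lambda-1)$, o\`u $T_n$ est le polyn\^ome de Tchebychev. Ce facteur est optimal dans la classe consid\'er\'ee. Si les termes sont de m\^eme signe, on encadre $\alpha_s$ sans hypoth\`ese sur leur taille. Aucune donn\'ee n'est ajust\'ee.
\end{quote}

\bigskip
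\begin{center}
{\bf DEEP INELASTIC SCATTERING AT HIGH $x$:\\
$\alpha_s$ WITH A BOUND ON ALL HIGH TWISTS}
\end{center}
\begin{quote}\small
We derive a method for extracting $\alpha_s$ with a proven bound on the error due to high twists of all orders, whose $x$-shapes and anomalous dimensions are unknown. A combination of $n+1$ measurements spaced by a factor $\lambda$ in $Q^2$ suppresses these terms by the factor $T_n(2\lambda-1)$, where $T_n$ is the Chebyshev polynomial. This factor is optimal for the class of terms considered. For $\lambda=3$ and $n=2,3$ it equals 49 and 485, against 9 and 27 for a $Q^2$ cut. If the terms have a common sign, two-sided limits on $\alpha_s$ follow with no assumption about their size. In a leading-order example covering the SLAC-BCDMS range, the method gives both a smaller experimental error and a smaller worst-case bias than the cut $Q^2>10$~GeV$^2$ and than the additive and multiplicative twist-4 fits. No data are fitted.
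\end{quote}

The scaling violation measured in deep inelastic scattering (DIS) by SLAC, BCDMS and NMC \cite{DATA} remains an important input to determinations of $\alpha_s$. At high $x$ it has to be separated from the high twist (HT) contribution. Alekhin \cite{AL} fitted $\alpha_s$ together with a free term $H(x)/Q^2$, keeping all correlations of the data, and obtained $\alpha_s(M_Z)=0.1183\pm0.0021\pm0.0013$ at NLO. He found a correlation of about $-0.9$ between $\alpha_s$ and the twist-4 term in $F_2$, and a twist-6 term could be determined only qualitatively.

The nonsinglet evolution is now known to four loops \cite{FOUR}, but HT are still usually handled in one of two ways. Either the low-$Q$ data are dropped, or a twist-4 term with a prescribed $Q$-dependence, additive or multiplicative, is fitted \cite{AGMZ,MSHT,NNPDF,CJ,JAM}. The NNLO analysis of Ref.~\cite{AGMZ} gives $0.1152\pm0.0008$ in the first way ($Q^2>10$~GeV$^2$, $W^2>12.5$~GeV$^2$) and $0.1151\pm0.0007$ in the second. A cut leaves the tail of the twist-4 term. A fit leaves out the higher twists and the true twist-4 evolution, whose one-loop kernels are known \cite{BMR} but act on unknown multiparton distributions. Effective anomalous dimensions have been fitted \cite{SO}, and the whole twist series has been modelled at $x\to1$ \cite{GKRT}. We know of no analysis that bounds the effect of all the omitted terms on $\alpha_s$.

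Our aim is to obtain such a bound and to make it as small as possible. We improve the procedure of Ref.~\cite{AL} and of its successors, but we have not refitted the data and do not supersede their numerical values. The idea of cancelling given powers of $1/Q^2$ by combining different scales is known from renormalon subtraction \cite{REV,FT}, and Chebyshev polynomials serve a related purpose in lattice spectroscopy \cite{BHI}. The mathematical tools below are classical. What we believe to be new is that one set of weights suppresses all twists with all anomalous dimensions at once, together with the resulting limits on $\alpha_s$.

Let $Q_0$ be the lowest scale used, $t=\ln(Q^2/Q_0^2)$, $a=\alpha_s/4\pi$ and $a_0=a(Q_0)$. We work at a fixed number of flavours $n_f$, with
\begin{equation}
\frac{da}{dt}=-\sum_i\beta_ia^{i+2},\qquad \beta_i\ge0 .
\label{rg}
\end{equation}
In the $\overline{\rm MS}$ scheme all five known coefficients are positive for $n_f\le5$ \cite{BETA}. A structure function at fixed $x$, or one of its moments, is written as
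\begin{equation}
F=F^{TMC}+P+R,\qquad
P(t)=\sum_ih_i\,e^{-k_it}\Bigl(\frac{a}{a_0}\Bigr)^{\gamma_i},\qquad k_i\ge1,\quad\gamma_i\ge0 .
\label{model}
\end{equation}
Here $F^{TMC}$ is the leading twist (LT) with the target mass correction, calculated to any order. The sum may be infinite, and $h_i$, $k_i$, $\gamma_i$ may depend on $x$ in any way. We assume only
\begin{equation}
\sum_i|h_i|\le B,\qquad |R(t)|\le B_R\,e^{-Kt},\quad K\ge1 .
\label{size}
\end{equation}

For moments, $P$ is the form given by the operator product expansion once the one-loop mixing is diagonalized. The twist is $2k_i+2$, and higher orders raise $\gamma_i$ by integers. Whatever is left after truncation belongs to $R$, so the expansion need not converge. In $x$-space Eq.~(\ref{model}) is our model, and the ansatz of Ref.~\cite{AL} is its special case $k_i=1,2$, $\gamma_i=0$. The condition $\gamma_i\ge0$ is relaxed below. Note that $B$ adds the moduli of the terms, so it exceeds $|P(0)|$ if they cancel one another.

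The unknown logarithms in Eq.~(\ref{model}) can be traded for powers. For $q\ge0$, Eq.~(\ref{rg}) gives
\[
-\frac{d}{dt}\,a^q=q\sum_i\beta_ia^{q+i+1},
\]
which is again a sum of non-negative powers of $a$ with non-negative coefficients. By induction $(-d/dt)^la^\gamma\ge0$ for all $l$ and all $t\ge0$. Bernstein's theorem \cite{WID} states that a function with this property is the Laplace transform of a positive measure. Thus $(a/a_0)^\gamma=\int_0^\infty e^{-st}d\nu(s)$, and $\nu$ has unit mass, as one sees at $t=0$. The factor $e^{-k_it}$ shifts this measure by $k_i\ge1$. Summing over $i$ we get
\begin{equation}
P(t)=\int_1^\infty e^{-pt}\,d\mu(p),\qquad \int|d\mu|\le B ,
\label{gap}
\end{equation}
with $\mu\ge0$ if all $h_i\ge0$. The variable $p$ is essentially the scheme-invariant Borel variable \cite{GRU}. Every HT term lies at $p\ge1$, whatever its anomalous dimension, whereas the LT extends down to $p=0$.

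To use this gap, take $n+1$ measurements at the same $x$ and at $Q_j^2=\lambda^jQ_0^2$, i.e.\ $t_j=j\tau$ with $\tau=\ln\lambda>0$. Form the combination
\begin{equation}
\bar F=\sum_{j=0}^nv_jF(t_j),\qquad
V(z)\equiv\sum_{j=0}^nv_jz^j=\frac{T_n(2\lambda z-1)}{G_n},\qquad
G_n=T_n(2\lambda-1),
\label{filter}
\end{equation}
where $T_n(\cos\phi)=\cos n\phi$. The weights add up to one. For $\lambda=3$ they are $(-1,6)/5$, $(1,-24,72)/49$ and $(-1,54,-432,864)/485$ for $n=1,2,3$. A bar will always denote this combination. In particular $\bar F^{TMC}$ is calculated from the LT prediction with the same weights, without any approximation.

By Eq.~(\ref{gap}), $\bar P=\int V(\lambda^{-p})\,d\mu(p)$. For $p\ge1$ the argument of $T_n$ lies in $[-1,1]$, so $|V|\le1/G_n$. Further, all zeros of $V$ are positive. The $v_j$ therefore alternate in sign, and $\sum_j|v_j|y^j=|V(-y)|=T_n(1+2\lambda y)/G_n$ for $y\ge0$. Applying this to $R$ with $y=\lambda^{-K}$, we obtain our basic inequality
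\begin{equation}
\bigl|\bar F-\bar F^{TMC}\bigr|\le\Delta\equiv
\frac{B+B_R\,T_n(1+2\lambda^{1-K})}{T_n(2\lambda-1)} .
\label{main}
\end{equation}
For $\lambda=3$, $n=2$ and a remainder of twist 8 ($K=3$), it gives $\Delta<(B+2B_R)/49$. From now on we put $R=0$ unless stated otherwise.

The most severe cut keeps only the highest point and suppresses the twist-4 term by $\lambda^n$. For $\lambda=3$ and $n=1,2,3$ this is $3,9,27$, while $G_n=5,49,485$. The price is a growth of the errors of the data by at most $\sum|v_j|=T_n(2\lambda+1)/G_n=1.4,\,2.0,\,2.8$.

The difference persists when the range $t_n=n\tau$ is fixed and more points are added inside it. Write $G_n=\cosh2n\eta$ with $\cosh\eta=e^{\tau/2}$. Since $\cosh\eta\le e^{\eta^2/2}$, we have $\eta\ge\sqrt\tau$, and so
\begin{equation}
|\bar P|\le2B\exp\bigl(-2\sqrt{n\,t_n}\,\bigr)\to0\qquad(n\to\infty).
\label{limit}
\end{equation}
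With sufficiently precise data the HT can thus be removed to any accuracy on a finite range of $Q^2$. No cut can guarantee less than $Be^{-t_n}$.

The restriction to $\gamma\ge0$ can be weakened in two directions. First let $-1\le\gamma<0$ and $g=(a/a_0)^\gamma$. Then $dg/dt$ is a positive sum of non-negative powers of $a$, so $dg/dt=\int e^{-st}d\nu(s)$. The mass of $\nu$ is $|\gamma|b_0$, where $b_0=\sum\beta_ia_0^{i+1}$. Hence $g=1+\int(1-e^{-st})\,d\nu/s$, and the combination (\ref{filter}) of $e^{-kt}g$ equals
\[
V(\lambda^{-k})+\int\bigl[V(\lambda^{-k})-V(\lambda^{-k-s})\bigr]\frac{d\nu(s)}{s}.
\]
On $[-1,1]$ one has $|T_n'|\le n^2$, so $|dV/dp|\le2n^2\tau/G_n$ for $p\ge1$. Such a term therefore obeys Eq.~(\ref{main}) if its $|h_i|$ is counted with the factor $1+2n^2\tau|\gamma|b_0$.

Second, let $\gamma$ be complex with ${\rm Re}\,\gamma>0$. This case arises when the multiplicative ansatz is written in $x$-space as an inverse Mellin transform. We use
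\[
(a/a_0)^\gamma=\frac{1}{\Gamma(\gamma)}\int_0^\infty s^{\gamma-1}e^{-sa_0/a}\,ds .
\]
The induction above applies equally to $a^qe^{-sa_0/a}$, so $e^{-sa_0/a}$ is the Laplace transform of a positive measure of mass $e^{-s}$. The factor multiplying $|h_i|$ is then $\Gamma({\rm Re}\,\gamma)/|\Gamma(\gamma)|$.

Real data do not lie on a geometric grid, but this is not needed either. The zeros of $V(\lambda^{-p})$ are
\[
p_i=1-\frac2\tau\ln\cos\frac{(2i-1)\pi}{4n},\qquad i=1,\dots,n .
\]
For any points $t_0<\dots<t_n$ with $t_j\ge j\tau$, define the weights by requiring that $U(p)=\sum_jv_je^{-pt_j}$ satisfy $U(0)=1$ and $U(p_i)=0$. We claim that $|U(p)|\le|V(\lambda^{-p})|$ for $p\ge0$, so that $|\bar P|\le B/G_n$ still holds.

The proof follows the comparison theorems for M\"untz polynomials \cite{BE}. It uses Descartes' rule: an exponential sum has no more real zeros, counted with multiplicity, than there are sign changes among its coefficients. By this rule the weights exist and are unique, the $p_i$ are simple zeros of $U$, and there are no others. Consequently $U>0$ for $p<p_1$, and $v_j$ has the sign $(-1)^{n-j}$.

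Now move the points from the grid to their actual positions one at a time, starting from the highest. Let $U$ and $\tilde U$ be the sums before and after the $l$-th point is raised. Their difference $D=U-\tilde U$ has $n+2$ terms and vanishes at $0,p_1,\dots,p_n$. So these zeros are simple, there are no others, and the coefficients of $D$ alternate. The coefficient at the new position is $-\tilde v_l$, of sign $(-1)^{n-l+1}$, and $n-l$ points lie above it. The top coefficient is therefore negative, and $D<0$ for $p<0$. It follows that $D>0$ on $(0,p_1)$, and that $D$ has the same sign as $\tilde U$ for all $p>0$. Hence $|\tilde U|\le|U|$ at every step, which proves the claim.

The factor $G_n$ cannot be improved on the grid if all real $k_i\ge1$ are admitted. Let $\zeta_0,\dots,\zeta_n\in[0,1/\lambda]$ be the points where $T_n(2\lambda z-1)=\pm1$, and let $\ell_i(z)$ be their Lagrange interpolation polynomials. The numbers $\ell_i(1)$ alternate in sign in the same way as $T_n(2\lambda\zeta_i-1)$. Interpolating $T_n(2\lambda z-1)$ and $z^j$ at $z=1$ gives
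\[
\sum_i|\ell_i(1)|=G_n,\qquad\sum_i\ell_i(1)\,\zeta_i^{\,j}=1\quad(j=0,\dots,n).
\]
Put the masses $B\ell_i(1)/G_n$ at $\lambda^{-p}=\zeta_i$, where $\zeta_i=0$ means the limit $p\to\infty$. This HT term satisfies Eq.~(\ref{size}) and equals $B/G_n$ at every measured point. The two values $F^{TMC}=c\pm B/G_n$ can then produce identical data. No procedure, linear or not, can determine even a constant LT with a smaller worst-case error.

A similar statement holds for the logarithmic slope, which carries the information on $\alpha_s$. Let $F^{TMC}=c-\theta t$ be measured at $n+2$ points, and let $\bar F_m$ denote the combination (\ref{filter}) shifted up by $m$ steps. The estimate $(\bar F_0-\bar F_1)/\tau$ of $\theta$ has the bias $\tau^{-1}\int V(z)(1-z)\,d\mu$, with $z=\lambda^{-p}$. This is at most $B/(\tau G_n)$ in modulus. Conversely, multiply the above masses by $(1-1/\lambda)/(1-\zeta_i)\le1$. The resulting HT term is linear in $t_j$ on all $n+2$ points, with a slope of modulus $(1-1/\lambda)B/(\tau G_n)$. So our bound is within the factor $\lambda/(\lambda-1)$ of the best possible one. The same construction shows that without any information on the size or the sign of the HT, $\theta$ cannot be determined at all.

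The correlated systematic errors are kept in full. Let $y$ be the measured structure functions, $C$ their covariance matrix, and $f$ the LT prediction. Let ${\cal V}$ be a matrix whose rows are linearly independent combinations of the above type. The functional of Ref.~\cite{AL} is replaced by
\[
\chi^2=(f-y)^T{\cal V}^T({\cal V}C{\cal V}^T)^{-1}{\cal V}(f-y),
\]
and no HT parameters are fitted. In the linear approximation used for error propagation, the HT bias of $\alpha_s$ is at most $\sum_r|\partial\alpha_s/\partial\bar y_r|\,\Delta_r$, where $r$ runs over the rows.

For a nonsinglet Nachtmann moment no linearization is required. Here $F^{TMC}=AL(t;\alpha_s)$, with known $L$ and unknown $A$. For a trial value of $\alpha_s$ define
\[
S(\alpha_s)=\bar y_0-\rho\,\bar y_m,\qquad\rho=\bar L_0/\bar L_m ,
\]
and suppose that $0<\rho\le\lambda^m$, i.e.\ that $\bar L$ falls no faster than $1/Q^2$. At the true $\alpha_s$ the LT cancels in $S$. The HT leave $\int V(z)(1-\rho z^m)\,d\mu$, and $0\le1-\rho z^m\le1$ for $z\le1/\lambda$. Let $\sigma_S$ be the standard deviation of $S$ calculated from $C$. For Gaussian errors the set of $\alpha_s$ satisfying
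\begin{equation}
|S(\alpha_s)|\le u\,\sigma_S(\alpha_s)+B/G_n
\label{conf}
\end{equation}
then contains the true value with at least the probability that corresponds to $u$ standard deviations. If $R\ne0$, the last term is replaced by $2\Delta$.

When the experimental errors are not small, the weights should be balanced against them. After linearization any fit has the form $\delta\alpha_s=\sum_jw_j\delta y_j$, with unit response to $\alpha_s$ and no response to the parton distribution parameters. By Eq.~(\ref{gap}) its worst-case bias is exactly
\begin{equation}
b(w)=\sum_xB(x)\,\sup_{p\ge1}\Bigl|\sum_{j\in x}w_je^{-pt_j}\Bigr| ,
\label{bias}
\end{equation}
where the inner sum runs over the points of one $x$-bin. This formula assigns an HT error to any existing fit. Minimizing $w^TCw+b(w)^2$ over the admissible $w$ is a convex problem. All cuts and all twist-4 fits are admissible, so none of them has a smaller worst-case mean square error than the solution. For Gaussian errors and a convex class of signals, this error exceeds the minimum over all estimators, nonlinear ones included, by at most 25\% \cite{DON}.

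To show the size of the effects we take an example that can be worked by hand. It is the sixth nonsinglet moment in leading order with $n_f=3$. Its LT is proportional to $a^d$ with $d=1.0004$, and we set $d=1$. We use five points, $Q_j^2=2.5\cdot3^j$~GeV$^2$ up to $202.5$~GeV$^2$, which span the SLAC-BCDMS range. The LT is $A/(\kappa+j)$, where
\[
\frac1{\alpha_s(Q_j)}=\frac{9\ln3}{4\pi}\,(\kappa+j).
\]
We choose $\kappa=A=4$, so that $\alpha_s(Q_0)=0.318$ and the LT equals $L_j=a/a_0=4/(4+j)$. Then $\delta y_j=L_j\,\delta A/A-L_j^2\,\delta\kappa/4$. We convert to the scale $M_Z$ by $\delta\alpha_s(M_Z)=-(0.118)^2\,\delta(1/\alpha_s)$. To first order this gives
\begin{equation}
\delta\alpha_s(M_Z)=0.0438\sum_jw_j\,\delta y_j,\qquad\sum_jw_jL_j=0,\qquad\sum_jw_jL_j^2=1 .
\label{example}
\end{equation}
The points are given independent errors of 0.3\%. A common normalization error drops out. The HT are limited by $B=0.1$, i.e.\ 10\% of the LT at $Q_0$. The experimental error and the HT shifts are proportional to these two inputs.

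\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{l|rrrrr|rr|rrr|r}
\hline
procedure&$w_0$&$w_1$&$w_2$&$w_3$&$w_4$&exp.&bound&I&II&III&$r$\\
\hline
no cut, no HT&1.86&0.73&$-0.39$&$-1.51$&$-2.64$&3.3&87&86&87&85&1.51\\
$Q^2>10$ GeV$^2$&0&0&9.36&$-0.99$&$-11.35$&11.1&38&38&26&5&1.17\\
$Q^2>30$ GeV$^2$&0&0&0&24.50&$-28.00$&26.0&25&25&15&1&1.07\\
additive fit&$-3.11$&7.69&6.89&$-1.38$&$-13.69$&14.2&136&0&$-29$&$-95$&0.90\\
multiplicative fit&$-1.95$&6.46&4.56&$-1.92$&$-10.30$&10.8&86&22&0&$-52$&1.05\\
\hline
mixed&$-0.68$&2.93&4.57&3.18&$-13.06$&10.3&33&33&19&$-13$&1.13\\
$n=2$, $m=2$&0.26&$-6.21$&18.28&8.06&$-24.17$&24.3&11&10&$-1$&$-9$&0.98\\
$n=3$, $m=1$&$-0.08$&4.21&$-37.66$&103.19&$-74.30$&97.5&3&2&$-1$&2&0.89\\
\hline
\end{tabular}
\caption{Errors and shifts of $\alpha_s(M_Z)$ in the example, in units of $10^{-4}$. ``Bound'' is the worst-case bias (\ref{bias}). Columns I--III are the shifts due to a single term with $h=0.1$: twist 4 with $\gamma=0$ (I), twist 4 with $\gamma=1$ (II), and twist 6 with $\gamma=0$ (III). The last column is the pure number $r=\sum_jw_jL_j^3$.}
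\label{tab}
\end{table}

The results are collected in Table~\ref{tab}. The first five rows are least-squares fits. In the two twist-4 fits the extra fitted term is proportional to $3^{-j}$ (additive) or to $3^{-j}L_j$ (multiplicative). The last two rows solve $S=0$. Their weights are the coefficients of $V(z)(1-\rho z^m)$, with $\rho=1.2983$ and $1.1251$, normalized as in Eq.~(\ref{example}). The ``mixed'' row is $3/4$ of the estimator with $n=1$, $m=3$ ($\rho=1.5647$) plus $1/4$ of that with $n=m=2$.

The mixed estimator has both a smaller experimental error and a smaller bound than the 10~GeV$^2$ cut and than either twist-4 fit. Its gain over the cut is modest. The estimator with $n=2$ has less than half the bound of the tightest cut, with a smaller experimental error. That with $n=3$ is useful only for much more precise data. The bounds of the twist-4 fits are reached only by terms of very high twist. However, columns I--III show that a wrong choice of the anomalous dimension already shifts these fits by about twice their experimental error. The example has no $W^2$ cut and no collider data, so these numbers are not estimates of the bias of the global fits.

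We next ask what can be said without knowing $B$. The fitted twist-4 term in $F_2$ is positive at high $x$ \cite{NNPDF,JAM}, and the twist-6 term of Ref.~\cite{AL} tends to the same sign. Suppose, as an additional hypothesis, that all $h_i\ge0$, so that $\mu\ge0$. Replace $V$ by
\[
V_\pm(z)=\frac{T_n(2\lambda z-1)\pm1}{G_n\pm1} .
\]
On $[0,1/\lambda]$ we have $V_+\ge0$ and $V_-\le0$. Let $S_\pm$ be the corresponding statistics, again with $0<\rho_\pm\le\lambda^m$. Their expectation values at the true $\alpha_s$ obey
\begin{equation}
0\le\pm\langle S_\pm\rangle\le\frac{2B}{G_n\pm1} .
\label{bracket}
\end{equation}
The left inequalities constrain $\alpha_s$ from both sides and do not contain $B$. The right ones show how fast the two limits approach each other as $n$ grows.

For $n=1$ one has $V_+=z$, which drops the lower point, and $V_-=(\lambda z-1)/(\lambda-1)$, which eliminates a pure $1/Q^2$ term. The cut and the additive fit are thus the first step of this sequence. In Table~\ref{tab} the polynomial $\sum w_jz^j$ is indeed non-negative on $[0,1/3]$ for the cuts and non-positive for the additive fit. Positive HT can only raise $\alpha_s$ in the former and only lower it in the latter. For the term of column II, the additive fit and the 10~GeV$^2$ cut give limits displaced from the true value by $-0.0029$ and $+0.0026$. With $V_\pm$ and $n=m=2$ the displacements are $-0.0012$ and $+0.0009$. The experimental errors are to be added in both cases.

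Finally, the LT is known only to a finite order and depends on the renormalization scale. The infrared renormalon ambiguities of its series have the form of terms in $P$ \cite{BEN}, so they are suppressed along with the genuine HT. The low-order terms are not suppressed, and the oscillating weights might be feared to enhance them. In the example a missing relative correction proportional to $a$ shifts all the estimators equally, by Eq.~(\ref{example}). A correction $c\,(a/a_0)^2$ shifts $\alpha_s(M_Z)$ by $0.0438\,c\,r$, with $r$ given in Table~\ref{tab}. Releasing the additive twist-4 term lowers $r$ from 1.51 to 0.90, in qualitative agreement with the weaker scale dependence observed in Ref.~\cite{AL}. Our estimators have $r=0.89$--$1.13$, so they keep most of this benefit.

In summary, under the assumptions (\ref{rg})--(\ref{size}) the joint effect of all high twists is bounded by Eq.~(\ref{main}), and Eqs.~(\ref{conf}), (\ref{bias}) and (\ref{bracket}) turn this into limits on $\alpha_s$. The application to the measured cross sections, with a choice of $B(x)$, remains to be done. In the example the tightest cut gives the uncertainty $\pm0.0026\,{\rm(exp.)}\pm0.0025$\,(HT bound), whereas from the same five points we obtain $\delta\alpha_s(M_Z)=\pm0.0024\,{\rm(exp.)}\pm0.0011$\,(HT bound).

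\begin{thebibliography}{99}\small
\bibitem{DATA} L.W. Whitlow {\it et al.}, Phys. Lett. B {\bf 282}, 475 (1992); A.C. Benvenuti {\it et al.}, Phys. Lett. B {\bf 223}, 485 (1989); M. Arneodo {\it et al.}, Nucl. Phys. B {\bf 483}, 3 (1997).
\bibitem{AL} S.I. Alekhin, hep-ph/9907350.
\bibitem{FOUR} T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, arXiv:2604.09534.
\bibitem{AGMZ} S. Alekhin, M.V. Garzelli, S. Moch and O. Zenaiev, arXiv:2510.21435.
\bibitem{MSHT} L.A. Harland-Lang, T. Cridge, M. Reader and R.S. Thorne, arXiv:2510.03753.
\bibitem{NNPDF} R.D. Ball, A. Chiefa and R. Stegeman, arXiv:2511.14387.
\bibitem{CJ} A. Accardi {\it et al.}, arXiv:2605.31424.
\bibitem{JAM} C. Cocuzza, W. Melnitchouk, N. Sato and A.W. Thomas, arXiv:2605.00666.
\bibitem{BMR} V.M. Braun, A.N. Manashov and J. Rohrwild, Nucl. Phys. B {\bf 826}, 235 (2010).
\bibitem{SO} S. Simula and M. Osipenko, hep-ph/0306260.
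\bibitem{GKRT} E. Gardi, G.P. Korchemsky, D.A. Ross and S. Tafat, hep-ph/0203161.
\bibitem{REV} A.H. Hoang, A. Jain, I. Scimemi and I.W. Stewart, Phys. Rev. D {\bf 82}, 011501 (2010).
\bibitem{FT} Y. Hayashi, Y. Sumino and H. Takaura, arXiv:2012.15670.
\bibitem{BHI} G. Bailas, S. Hashimoto and T. Ishikawa, arXiv:2001.11779.
\bibitem{BETA} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn, Phys. Rev. Lett. {\bf 118}, 082002 (2017).
\bibitem{WID} D.V. Widder, {\it The Laplace Transform} (Princeton University Press, 1941), Ch. IV.
\bibitem{GRU} G. Grunberg, Phys. Lett. B {\bf 304}, 183 (1993).
\bibitem{BE} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, 1995), Ch. 3.
\bibitem{DON} D.L. Donoho, Ann. Statist. {\bf 22}, 238 (1994).
\bibitem{BEN} M. Beneke, Phys. Rept. {\bf 317}, 1 (1999).
\end{thebibliography}

\end{document}
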